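\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}

\title{A Sharp Form of the Quantized Markov-Krein Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
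Restricting an irreducible representation of $\rmU(N)$ to $\rmU(N-1)$ produces two interlacing signatures $\lambda,\mu$, and hence a random rectangular Young diagram $w$. Under an assumption on Schur generating functions, Goel and Yao showed that the limit of $w$ is the quantized Markov-Krein transform of the limiting counting measure of $\lambda$. We replace their assumption by weak convergence, which is also necessary. We then determine, for every $N$ and $\lambda$ and up to an absolute constant, the mean square uniform distance between $w$ and the transform of $\lambda$. We give a necessary and sufficient condition for the error to be asymptotically Brownian, and a central limit theorem that needs only weak convergence. The results hold for all Jack parameters and have random matrix analogues.
\end{abstract}

\maketitle

\section{Introduction}

Deleting the last row and column of a unitarily invariant random matrix produces a spectrum that interlaces with the original one. When the normalized spectral measure has a limit, so does the difference of the two unnormalized spectral measures, and the limits are paired by the Markov-Krein correspondence \cite{K1}. This was conjectured by Goel and Yao \cite{GY}, after work of Bufetov \cite{Bu} on Wigner and Wishart matrices. It was proved under moment assumptions by Fujie and Hasebe \cite{FH}.

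The main theorem of \cite{GY} is a version of this statement for representations. Let $\GT_N$ be the set of integer sequences $\lambda_1\ge\dots\ge\lambda_N$, which label the irreducible representations of $\rmU(N)$. Given $\lambda$, choose a component $\mu\in\GT_{N-1}$ of its restriction to $\rmU(N-1)$ with probability proportional to dimension. Put $x_i=(\lambda_i+N-i)/N$, $y_i=(\mu_i+N-1-i)/N$, and
\begin{equation}\label{eq:mdw}
\begin{gathered}
m[\lambda]=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad
d[\lambda,\mu]=\sum_{i=1}^N\delta_{x_i}-\sum_{i=1}^{N-1}\delta_{y_i},\\
w(t)=\sum_{i=1}^N|t-x_i|-\sum_{i=1}^{N-1}|t-y_i|.
\end{gathered}
\end{equation}

\begin{theorem}[{\cite[Theorem 2.3]{GY}}]\label{thm:GY}
If the laws of $\lambda\in\GT_N$ are LLN-appropriate, then the moments of $m[\lambda]$ and $d[\lambda,\mu]$ converge in probability to numbers $m_k$ and $d_k$, and
\begin{equation}\label{eq:QMK}
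\exp\Big(\sum_{k\ge1}\frac{d_k}{k}z^k\Big)=\frac1z\Big(-1+\exp\Big(z\sum_{k\ge0}m_kz^k\Big)\Big).
\end{equation}
\end{theorem}

LLN-appropriateness prescribes the asymptotics of all derivatives at $(1,\dots,1)$ of the logarithm of the Schur generating function. Theorem \ref{thm:GY} gives no rate, and the fluctuations of $d[\lambda,\mu]$ are left as a question in \cite{GY}.

In this article we remove the hypothesis, find the exact order of the error, and identify its limit law. Spread each atom of $m[\lambda]$ uniformly over $[x_i-1/N,x_i]$, and let $\Omega$ be the diagram that corresponds to the resulting measure under \eqref{eq:QMK}. Kerov's transition and cotransition measures of a diagram are recalled in Section \ref{sec:results}. Our results can be summarized as follows.

\begin{theorem}\label{thm:intro}\leavevmode
\begin{enumerate}
\item For arbitrary random signatures, $m[\lambda]$ converges weakly in probability to a deterministic probability measure if and only if the transition measure of $w$ does. The limits satisfy the analytic form \eqref{eq:QMKanalytic} of \eqref{eq:QMK}.
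\item For every $N\ge2$ and every $\lambda\in\GT_N$,
\[
V\le\E\|w-\Omega\|_\infty^2\le576\,V,\qquad
V=\frac1{N+1}\Big(\Var(m[\lambda])-\frac{1-N^{-2}}{12}\Big).
\]
\item Take any sequence of nonconstant signatures, and let $T$ be the distribution function of the normalized cotransition measure of $\Omega$. The process $(w-\Omega)/\sqrt V$ can be approximated uniformly, in probability, by $2B(T(\cdot))-B(1)$ with $B$ a Brownian motion, if and only if $N^2V\to\infty$ and the largest jump of $T$ tends to $0$.
\end{enumerate}
\end{theorem}

Here $\Var$ of a probability measure on $\R$ denotes its variance. Parts (2) and (3) assume no scaling regime, and do not require $m[\lambda]$ to converge. When it does converge weakly, we also prove a central limit theorem for $d[\lambda,\mu]$ with no further assumption on $\lambda$, see Theorem \ref{thm:CLT}.

The closest earlier results on fluctuations come from loop equations. Dimitrov and Knizel \cite{DK} proved a central limit theorem for $d[\lambda,\mu]$ with analytic test functions, when $\lambda$ is a discrete log-gas with analytic potential and one band. Their covariance is a contour integral form of the one in Theorem \ref{thm:CLT}. Gorin and Huang \cite{GH} analyzed one step of a large class of Markov chains that includes this one. Under technical assumptions, they obtained the mean and the Gaussian fluctuations of analytic observables of bounded configurations. For Wigner matrices, Erd\H{o}s and Schr\"oder \cite{ES} found the pointwise fluctuations of the diagram. Sodin \cite{So} recovered them in a weaker topology by linearizing the Markov-Krein correspondence, and noted that the limit is essentially a reparametrized Brownian motion. Our linearization is a quantitative version of his idea.

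We use two properties of the branching rule. The first is a summation by parts formula, closely related to the loop equation of \cite{GH}. It shows that \eqref{eq:QMK} is exact in expectation for finite $N$, and that the linear part of $w-\Omega$ has exactly orthogonal increments. The second is that the coordinates of $\mu$ are positively associated. This allows us to pass from pointwise to uniform estimates without a logarithmic loss, by the method of Newman and Wright \cite{NW}.

Section \ref{sec:results} contains the precise statements. In Section \ref{sec:moments} we compute the mean and covariance of the transition measure and prove the law of large numbers. The uniform bound is proved in Section \ref{sec:uniform}, the fluctuation theorems in Section \ref{sec:gauss}, and the random matrix statements in Section \ref{sec:semi}. Appendix \ref{sec:examples} gives two examples.

\section{Main Results and Random Matrix Analogues}\label{sec:results}

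We write $\alpha(f)=\int f\,d\alpha$ and $G_\alpha(u)=\int(u-t)^{-1}\alpha(dt)$ for a measure $\alpha$, and $\HH$ for the upper half-plane. Two classical facts are used freely. A holomorphic map $G:\HH\to-\HH$ with $\ii\eta G(\ii\eta)\to1$ as $\eta\to\infty$ equals $G_\alpha$ for a probability measure $\alpha$. Weak convergence of probability measures to a probability measure is equivalent to pointwise convergence of these transforms, and the same holds in probability.

\subsection{Signatures and Diagrams}

Fix a Jack parameter $\theta>0$. For $N\ge2$ put $\gamma=N\theta$ and $\ve=1/\gamma$. For $\lambda\in\GT_N$ and $\mu\in\GT_{N-1}$ put
\[
\ell_j=\lambda_j+\theta(N-j),\quad n_i=\mu_i+\theta(N-1-i),\quad x_j=\ve\ell_j,\quad y_i=\ve n_i,
\]
and define $m[\lambda]$, $d[\lambda,\mu]$ and $w$ by \eqref{eq:mdw}.

\begin{definition}
Given $\lambda$, the random signature $\mu$ satisfies $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i$, and has probability proportional to
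\begin{equation}\label{eq:weight}
\prod_{1\le i<j\le N-1}(n_i-n_j)\ \prod_{i=1}^{N-1}\Bigg(\prod_{j\le i}\frac{\Gamma(\ell_j-n_i)}{\Gamma(\ell_j-n_i+1-\theta)}\prod_{j>i}\frac{\Gamma(n_i-\ell_j+\theta)}{\Gamma(n_i-\ell_j+1)}\Bigg).
\end{equation}
\end{definition}

This is the branching rule for normalized Jack polynomials, see \cite[Section 1.1]{DK}. For $\theta=1$ only the Vandermonde product remains, and by Weyl's dimension formula we recover restriction to $\rmU(N-1)$. The state space is a product: $y_i$ ranges over an arithmetic progression of step $\ve$ joining the endpoints of
\[
J_i=[x_{i+1},\,x_i-1/N].
\]
These intervals are disjoint. Define the monic polynomials
\[
P(u)=\prod_{j=1}^N(u-x_j),\qquad Q(u)=\prod_{i=1}^{N-1}(u-y_i),\qquad \bar Q(u)=P(u+1/N)-P(u).
\]
At the endpoints of $J_i$, the polynomial $\bar Q$ takes the values $P(x_{i+1}+1/N)$ and $-P(x_i-1/N)$, whose product is nonpositive. Thus $\bar Q$ has exactly one root $r_i$ in each $J_i$. We set
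\[
\Omega(t)=\sum_{j=1}^N|t-x_j|-\sum_{i=1}^{N-1}|t-r_i|.
\]

Following Kerov \cite{K1,K2}, define the \emph{transition measure} $\tau_w$ and the unnormalized \emph{cotransition measure} $\sigma_w$ by
\begin{equation}\label{eq:kerov}
\frac{Q(u)}{P(u)}=G_{\tau_w}(u),\qquad \frac{P(u)}{Q(u)}=u-c_w-G_{\sigma_w}(u).
\end{equation}
By interlacing, $\tau_w$ is a probability measure on the $x_j$ and $\sigma_w$ is a nonnegative measure on the $y_i$. Expanding at infinity shows that $\tau_w$ has mean $c_w$ and variance $\sigma_w(\R)$. We define $\tau_\Omega,\sigma_\Omega,c_\Omega$ in the same way from $\bar Q$.

Let $\psi$ be Lebesgue measure on $\bigcup_j[x_j-1/N,x_j]$. Then $e^{G_\psi(u)}=P(u+1/N)/P(u)$, so
\begin{equation}\label{eq:exact}
G_{\tau_\Omega}=e^{G_\psi}-1.
\end{equation}
In other words, $\Omega$ is the quantized Markov-Krein transform of $\psi$. Up to conventions, $\tau_\Omega$ is the Perelomov-Popov measure of $\lambda$ studied in \cite{BG1}. Comparing the coefficients of $u^{-2}$ and $u^{-3}$ in \eqref{eq:exact} gives
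\[
A:=\sigma_\Omega(\R)=\Var(\psi)-\frac1{12}=\Var(m[\lambda])-\frac{1-N^{-2}}{12}.
\]
This vanishes only for constant $\lambda$. Finally, put
\[
V=\frac{A}{\gamma+1},\qquad S=\sum_{i=1}^{N-1}(y_i-r_i).
\]

\subsection{Asymptotics of Random Signatures}

Let $\mm$ be a probability measure with density at most $1$, and with arbitrary support. Then $-\pi<\Im G_\mm<0$ on $\HH$, so there is a probability measure $\tau_\mm$ with
\begin{equation}\label{eq:QMKanalytic}
G_{\tau_\mm}=e^{G_\mm}-1.
\end{equation}
The bounded harmonic function $-\frac1\pi\arg G_{\tau_\mm}$ is the Poisson integral of a function $\chi_\mm:\R\to[0,1]$. The limit of $d[\lambda,\mu]$ will be the distribution $-\chi_\mm'$.

\begin{theorem}\label{thm:LLN}
For any sequence of random signatures $\lambda\in\GT_N$, the following are equivalent.
\begin{enumerate}
\item[(a)] $m[\lambda]$ converges weakly in probability to a deterministic probability measure $\mm$.
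\item[(b)] $\tau_w$ converges weakly in probability to a deterministic probability measure $\tau$.
\end{enumerate}
In that case $\mm$ has density at most $1$, $\tau=\tau_\mm$, and for every absolutely continuous $f$ with $f'\in L^1(\R)$,
\[
d[\lambda,\mu](f)\longrightarrow f(-\infty)+\int f'(t)\chi_\mm(t)\,dt\quad\text{in probability}.
\]
If the moments of $m[\lambda]$ converge in probability to numbers $m_k$, then those of $d[\lambda,\mu]$ converge in probability to the numbers $d_k$ defined by the formal identity \eqref{eq:QMK}.
\end{theorem}

The next theorem is not asymptotic, and its constants do not depend on $\theta$.

\begin{theorem}\label{thm:uniform}
For every $\theta>0$, $N\ge2$ and $\lambda\in\GT_N$, we have $\E S=0$, $\E S^2=V$, and
\[
\E|S|^q\le\E\|w-\Omega\|_\infty^q\le24^q\,\E|S|^q\qquad(q\ge2).
\]
Moreover, with $L=x_1-x_N$,
\[
\PP(\|w-\Omega\|_\infty\ge s)\le\sqrt2\exp\Big(-\frac{N\theta s^2}{576L^2}\Big)\qquad(s\ge0).
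\]
\end{theorem}

No other deterministic centering improves the order of the mean square error, because $\Var w(t)=V$ for large $t$. The error tends to zero in $L^2$ exactly when $\Var(m[\lambda])=o(N)$.

When $A>0$, put
\[
T(t)=\frac{\sigma_\Omega((-\infty,t])}{A},\qquad \delta=\max_i\frac{\sigma_\Omega(\{r_i\})}{A}.
\]

\begin{theorem}\label{thm:BM}
Let $\lambda\in\GT_N$ be any sequence of deterministic nonconstant signatures. The following are equivalent.
\begin{enumerate}
\item[(a)] $NA\to\infty$ and $\delta\to0$.
\item[(b)] For each $N$, one can couple $\mu$ with a standard Brownian motion $B$ so that
\[
\sup_{t\in\R}\Big|\frac{w(t)-\Omega(t)}{\sqrt V}-\big(2B(T(t))-B(1)\big)\Big|\longrightarrow0\quad\text{in probability}.
\]
\end{enumerate}
In that case $\|w-\Omega\|_\infty/\sqrt V$ converges in law to $\max_{0\le s\le1}|2B(s)-B(1)|$.
\end{theorem}

The condition on $\delta$ can fail, for example when the limiting support has gaps. Linear statistics are still asymptotically Gaussian, even if $\mm$ has no moments. By the Nevanlinna representation of $1/G_{\tau_\mm}$, there is a unique measure $\sigma_\mm$, possibly infinite, such that
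\begin{equation}\label{eq:sigmam}
\Im\frac1{e^{G_\mm(u)}-1}=\Im u\cdot\Big(1+\int\frac{\sigma_\mm(dt)}{|u-t|^2}\Big),\qquad u\in\HH.
\end{equation}

\begin{theorem}\label{thm:CLT}
Let $\lambda\in\GT_N$ be random, and suppose that $m[\lambda]$ converges weakly in probability to a deterministic probability measure $\mm$. Let $f$ be real and absolutely continuous. Assume that $f'$ has compact support and bounded variation, and is continuous at the atoms of $\sigma_\mm$. Then
\[
\sqrt{N\theta}\,\big(d[\lambda,\mu]-\tfrac12\Omega''\big)(f)\longrightarrow\mathcal N\Big(0,\int f'(t)^2\,\sigma_\mm(dt)\Big)\quad\text{in law}.
\]
\end{theorem}

If the $x_j$ stay in a fixed interval, a cutoff shows that polynomials are admissible. In that case $\Omega''(f)$ is a polynomial in $1/N$ and the moments of $m[\lambda]$. It can therefore be replaced by a deterministic sequence whenever these moments fluctuate by $o(N^{-1/2})$, as they do under the central limit theorem of \cite{BG2}.

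\subsection{Random Matrix Analogues}

Let $x_1>\dots>x_N$ be real numbers, and let $U$ be Haar distributed on the orthogonal, unitary or compact symplectic group, with $\theta=\frac12,1,2$ respectively. Let $y_i$ be the eigenvalues of the $(N-1)\times(N-1)$ corner of $U\operatorname{diag}(x)U^*$. Repeat the definitions above with $\bar Q=P'/N$. Then $\tau_\Omega=\frac1N\sum_j\delta_{x_j}$, and $A=\sigma_\Omega(\R)$ is its variance.

\begin{corollary}\label{cor:RMT}
In this setting Theorem \ref{thm:uniform} holds for every $x$. For any sequence of such spectra, statement (b) of Theorem \ref{thm:BM} holds if and only if $\delta\to0$.
\end{corollary}

\section{Moments of the Transition Measure}\label{sec:moments}

From now on $\lambda$ is deterministic unless we say otherwise. Covariances of complex variables are taken to be bilinear.

\subsection{Summation by Parts}

Let $Q_i(u)=Q(u)/(u-y_i)$, which does not depend on $y_i$, and set
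\[
a_i=-\frac{P(y_i)}{Q_i(y_i)},\qquad b_i=-\frac{P(y_i+1/N)}{Q_i(y_i)},\qquad \nabla_i\Phi(y)=\frac{\Phi(y)-\Phi(y-\ve e_i)}{\ve}.
\]
Here $e_i$ is a coordinate vector and $\Phi$ is any function on $\R^{N-1}$. We have $a_i=\sigma_w(\{y_i\})$. The $b_i$ are the corresponding masses when every $x_j$ is replaced by $x_j-1/N$, which preserves interlacing. Hence $a_i,b_i\ge0$. Each of $\sum a_i$ and $\sum b_i$ is the variance of a probability measure on an interval of length $L$, so
\begin{equation}\label{eq:area}
\sum_i a_i\le L^2/4,\qquad\sum_ib_i\le L^2/4.
\end{equation}

We call $Z$ \emph{linear} if it is a linear combination of the coefficients of $Q$. Since $\tau_w(\{x_j\})=Q(x_j)/P'(x_j)$, Lagrange interpolation shows that the linear variables are exactly those of the form $\tau_w(\phi)$, with $\phi$ a function on $\{x_1,\dots,x_N\}$. For instance, $S=c_\Omega-c_w$ is linear, and $\nabla_iS=1$.

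\begin{lemma}\label{lem:IBP}
We have $\E Q=\bar Q$. For every $\Phi$ and every linear $Z$,
\begin{align}
\E[b_i\Phi(y)]&=\E[a_i\Phi(y-\ve e_i)],\label{eq:balance}\\
\Cov(Z,\Phi)&=\ve\,\E\sum_ia_i\,\nabla_iZ\,\nabla_i\Phi.\label{eq:IBP}
\end{align}
\end{lemma}

\begin{proof}
If $y$ and $y+\ve e_i$ both lie in the state space, then \eqref{eq:weight} gives
\[
\frac{\PP(y+\ve e_i)}{\PP(y)}=\frac{Q_i(y_i+\ve)}{Q_i(y_i)}\cdot\frac{P(y_i+1/N)}{P(y_i+\ve)}=\frac{b_i(y)}{a_i(y+\ve e_i)}.
\]
Also, $a_i$ vanishes at the left endpoint of $J_i$ and $b_i$ at the right endpoint. Summing over $y$ proves \eqref{eq:balance}.

The polynomial $\bar Q-Q$ has degree at most $N-2$, so interpolation at the $y_i$ gives $\bar Q-Q=\sum_i(a_i-b_i)Q_i$. Apply \eqref{eq:balance} to $Q_i(u)\Phi$ and use $\nabla_iQ=-Q_i$. This yields
\[
\E[(Q(u)-\bar Q(u))\Phi]=\ve\,\E\sum_ia_i\,\nabla_iQ(u)\,\nabla_i\Phi.
\]
Taking $\Phi=1$ gives $\E Q=\bar Q$, and comparing coefficients of $u$ then gives \eqref{eq:IBP}.
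\end{proof}

The identity $\E Q=\bar Q$ is not new. For $\theta=1$ it is the one-column case of the coherence relation for shifted Schur functions \cite{OO}.

\subsection{The Covariance}

Define
\[
Y(u)=\frac{Q(u)}{\bar Q(u)}=1-\sum_i\frac{\xi_i}{u-r_i},\qquad \Xi(g)=\sum_ig(r_i)\xi_i,\qquad \nu=\frac{\sigma_\Omega}{\gamma+1}.
\]
The variables $\xi_i$ and $\Xi(g)$ are linear and centered. Moreover $\Xi(1)=S$ and $\nu(\R)=V$.

\begin{proposition}\label{prop:cov}
We have $\E\tau_w=\tau_\Omega$, and for all functions $\phi_1,\phi_2,g_1,g_2$,
\begin{align}
\sum_ia_i\,\nabla_i\tau_w(\phi_1)\,\nabla_i\tau_w(\phi_2)&=\tau_w(\phi_1\phi_2)-\tau_w(\phi_1)\tau_w(\phi_2),\label{eq:carre}\\
(\gamma+1)\Cov(\tau_w(\phi_1),\tau_w(\phi_2))&=\tau_\Omega(\phi_1\phi_2)-\tau_\Omega(\phi_1)\tau_\Omega(\phi_2),\label{eq:cov}\\
\E[\Xi(g_1)\Xi(g_2)]&=\nu(g_1g_2).\label{eq:isometry}
\end{align}
In particular, $\E S^2=V$, $\E\sigma_w(\R)=\gamma V\le A$, and
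\begin{equation}\label{eq:Y}
\E|Y(u)-1|^2=\int\frac{\nu(dt)}{|u-t|^2},\qquad u\in\HH.
\end{equation}
\end{proposition}

\begin{proof}
The first claim restates $\E Q=\bar Q$. The functions $(u-t)^{-1}$ span all functions on a finite set, so it suffices to take $\phi_1=g_1=(u-t)^{-1}$ and $\phi_2=g_2=(v-t)^{-1}$ with $u\ne v$. Write $R=Q/P$. By \eqref{eq:kerov}, the right side of \eqref{eq:carre} equals
\begin{equation}\label{eq:resolvent}
\frac{R(v)-R(u)}{u-v}-R(u)R(v)=R(u)R(v)\int\frac{\sigma_w(dt)}{(u-t)(v-t)}.
\end{equation}
This is the left side, because $\nabla_iR(u)=-R(u)/(u-y_i)$.

Let $K$ be the covariance in \eqref{eq:cov}. Taking expectations in \eqref{eq:carre} and using \eqref{eq:IBP}, we get $\gamma K=\tau_\Omega(\phi_1\phi_2)-\tau_\Omega(\phi_1)\tau_\Omega(\phi_2)-K$. This is \eqref{eq:cov}. To obtain \eqref{eq:isometry}, apply \eqref{eq:resolvent} to $\Omega$ and divide \eqref{eq:cov} by $G_{\tau_\Omega}(u)G_{\tau_\Omega}(v)$. The formula for $\E\sigma_w(\R)$ is \eqref{eq:IBP} with $Z=\Phi=S$.
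\end{proof}

\subsection{Proof of Theorem \ref{thm:LLN}}

Conditionally on $\lambda$, equations \eqref{eq:exact} and \eqref{eq:cov} give
\[
\E\Big[\big|G_{\tau_w}(u)-(e^{G_\psi(u)}-1)\big|^2\,\Big|\,\lambda\Big]\le\frac1{(\gamma+1)(\Im u)^2}.
\]
The measure $\psi$ has density at most $1$, and it is obtained from $m[\lambda]$ by moving mass a distance at most $1/N$. Hence (a) implies that $\mm$ has density at most $1$ and that (b) holds with $\tau=\tau_\mm$.

Conversely, assume (b). Since $-\pi<\Im G_\psi<0$, the displayed bound gives $G_\psi\to\log(1+G_\tau)$ pointwise in probability, with the principal logarithm. The limit maps $\HH$ to $-\HH$ and is asymptotic to $1/u$ along the imaginary axis. It is therefore the transform of a probability measure, which proves (a).

Next let $\chi_w(t)=d[\lambda,\mu]((t,\infty))\in\{0,1\}$. Its Poisson integral is $-\frac1\pi\arg G_{\tau_w}$, and
\[
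d[\lambda,\mu](f)=f(-\infty)+\int f'\chi_w\,dt.
\]
Every subsequence has a further subsequence along which $\tau_w\to\tau_\mm$ almost surely. Along it, any weak-$*$ limit point of $\chi_w$ in $L^\infty$ has the same Poisson integral as $\chi_\mm$, and so equals $\chi_\mm$. This proves the convergence of $d[\lambda,\mu](f)$.

Finally, suppose that the moments of $m[\lambda]$ converge in probability. Those of $\psi$ have the same limits, and those of $\tau_\Omega$ converge by \eqref{eq:exact}. By \eqref{eq:cov}, the conditional variance of $\tau_w(t^k)$ is at most $\tau_\Omega(t^{2k})/(\gamma+1)$, which tends to $0$ in probability. So $\tau_w(t^k)$ converges to the coefficient of $z^k$ on the right side of \eqref{eq:QMK}. The result follows from the expansion of $Q/P$ at infinity, which reads
\[
\sum_{k\ge0}\tau_w(t^k)z^k=\exp\Big(\sum_{k\ge1}\frac{z^k}{k}\,d[\lambda,\mu](t^k)\Big).
\]
This completes the proof. \qed

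\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

For a bounded real function $g$, put
\[
X(g)=\sum_i\int_{r_i}^{y_i}g(t)\,dt,\qquad H(z)=X(\one_{(-\infty,z]}).
\]
The intervals of integration are disjoint, so $|X(g)|\le\|g\|_{L^1}$. We have $H(-\infty)=0$, $H(\infty)=S$, and
\begin{equation}\label{eq:wH}
w(z)-\Omega(z)=X(\operatorname{sgn}(z-\cdot))=2H(z)-S.
\end{equation}

\subsection{Two Lemmas}

The first lemma compares $X$ with $\Xi$. Let $p_\eta(t)=\eta/(\pi(t^2+\eta^2))$ be the Poisson kernel. It satisfies
\begin{equation}\label{eq:poisson}
p_\eta*p_{\eta'}=p_{\eta+\eta'},\qquad c^{-1}p_\eta\le p_{c\eta}\le c\,p_\eta\quad(c\ge1).
\end{equation}
To obtain a kernel with a finite first moment, we use
\[
k_\eta(t)=2p_\eta(t)-p_{2\eta}(t)=\frac{6\eta^3}{\pi(t^2+\eta^2)(t^2+4\eta^2)}.
\]
This is a probability density with $k_\eta\le2p_\eta$ and $\int|t|k_\eta\,dt=\frac{4\log2}{\pi}\eta\le\eta$. We write $\TV$ for total variation.

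\begin{lemma}\label{lem:linear}
For every bounded real $g$ and every $\eta>0$,
\begin{align}
\E|X(k_\eta*g)-\Xi(k_\eta*g)|&\le\frac{45}{\eta}\,\nu(p_\eta*|g|),\label{eq:lin1}\\
\E|X(g)-\Xi(k_\eta*g)|&\le\eta\TV(g)+\frac{45}{\eta}\,\nu(p_\eta*|g|).\label{eq:lin2}
\end{align}
\end{lemma}

\begin{proof}
For $u=t+\ii\eta$ we have
\begin{equation}\label{eq:argY}
\arg Y(u)=\pi X(p_\eta(t-\cdot)),\qquad \Im Y(u)=\pi\,\Xi(p_\eta(t-\cdot)).
\end{equation}
The argument here is the principal one, since $|X(p_\eta(t-\cdot))|<1$. Every $\zeta\ne0$ satisfies
\[
|\arg\zeta-\Im\zeta|\le15|\zeta-1|^2.
\]
For $|\zeta-1|\le\frac12$ this follows from the series for $\log\zeta$. Otherwise the left side is at most $\pi+|\zeta-1|\le(4\pi+2)|\zeta-1|^2$.

By \eqref{eq:Y}, $\E|Y(t+\ii\eta)-1|^2=\frac\pi\eta\nu(p_\eta(t-\cdot))$. Integrating \eqref{eq:argY} against $g(t)$, we obtain
\[
\E|X(p_\eta*g)-\Xi(p_\eta*g)|\le\frac{15}{\eta}\,\nu(p_\eta*|g|).
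\]
Using this at heights $\eta$ and $2\eta$, together with $p_{2\eta}\le2p_\eta$, gives \eqref{eq:lin1}. Then \eqref{eq:lin2} follows from $\|g-k_\eta*g\|_{L^1}\le\eta\TV(g)$.
\end{proof}

The second lemma is the maximal inequality of Newman and Wright \cite{NW} in our setting. It rests on the FKG inequality \cite{FKG}: if a strictly positive probability on a finite product of chains has a supermodular logarithm, then any two nondecreasing functions have nonnegative covariance.

\begin{lemma}\label{lem:max}
Let $-\infty\le z<z'\le\infty$, and put $M(t)=H(t)-H(z)-\E[H(t)-H(z)]$ and $M^*=\sup_{z\le t\le z'}|M(t)|$. For $q\ge2$ and $s>0$,
\[
\E(M^*)^q\le2^q\,\E|M(z')|^q,\qquad \PP(M^*>s)\le\frac2s\,\E\big[|M(z')|\one_{|M(z')|\ge s/2}\big].
\]
\end{lemma}

\begin{proof}
The logarithm of \eqref{eq:weight} is a sum of functions of one coordinate and of terms $\log(y_i-y_j)$. The latter have mixed derivative $(y_i-y_j)^{-2}>0$ on $J_i\times J_j$. So the FKG inequality applies to $y$.

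Take $z=t_0<\dots<t_n=z'$, and put $M_k=M(t_k)$ and $E_k=\{\max_{j\le k}M_j\ge s\}$. The increments $M_{k+1}-M_k$ are centered nondecreasing functions of $y$, and the indicators $\one_{E_k}$ are nondecreasing as well. Decomposing at the first passage above $s$ gives
\[
\E[(M_n-s)\one_{E_n}]\ge\sum_{k<n}\E[(M_{k+1}-M_k)\one_{E_k}]\ge0.
\]
Thus $s\PP(E_n)\le\E[M_n\one_{E_n}]$. As in Doob's inequality, integration in $s$ and H\"older's inequality give $\E(\max_kM_k)^q\le2^q\E(M_n^+)^q$. Splitting according to whether $M_n\ge s/2$ gives $\frac s2\PP(E_n)\le\E[M_n\one_{M_n\ge s/2}]$.

The same argument applies to $-M$, with nonincreasing functions. Add the two bounds and refine the partition, using the continuity of $H$.
\end{proof}

\subsection{Completion of the Proof}

We already know that $\E S=0$ and $\E S^2=V$. If $V=0$, then $Q=\bar Q$ by \eqref{eq:Y} and there is nothing to prove, so assume $V>0$. Letting $z\to\infty$ in \eqref{eq:wH} gives $\|w-\Omega\|_\infty\ge|S|$.

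For the upper bound, apply \eqref{eq:lin2} to $g=\operatorname{sgn}(z-\cdot)$ with $\eta=5\sqrt V$. Since $\Xi$ is centered,
\[
|\E w(z)-\Omega(z)|\le2\eta+45V/\eta=19\sqrt V\le19\|S\|_{L^q}.
\]
Also $w-\E w=2(H-\E H)-S$, so by Lemma \ref{lem:max} the $L^q$ norm of $\|w-\E w\|_\infty$ is at most $5\|S\|_{L^q}$. Together these give the constant $24$.

For the tail bound, the convexity of $s^{2k-2}$ gives
\[
\nabla_iS^{2k-1}=\frac{2k-1}{\ve}\int_{S-\ve}^Ss^{2k-2}\,ds\le\frac{2k-1}2\big(S^{2k-2}+(S-\ve)^{2k-2}\big).
\]
By \eqref{eq:IBP}, \eqref{eq:balance} and \eqref{eq:area},
\[
\E S^{2k}\le\frac{2k-1}{2\gamma}\,\E\Big[S^{2k-2}\sum_i(a_i+b_i)\Big]\le(2k-1)\frac{L^2}{4\gamma}\,\E S^{2k-2}.
\]
Consequently,
\[
\E\exp\Big(\frac{\gamma\|w-\Omega\|_\infty^2}{576L^2}\Big)\le\sum_{k\ge0}\frac{(2k-1)!!}{4^kk!}=\sqrt2,
\]
and Markov's inequality finishes the proof. \qed

\section{Gaussian Fluctuations}\label{sec:gauss}

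In this section $\theta$ is fixed and $N\to\infty$. The letter $C$ denotes constants independent of $N$, and $o_\PP$ refers to convergence in probability.

\subsection{A Criterion for Normality}

The following is a form of Stein's method of exchangeable pairs \cite{St}.

\begin{lemma}\label{lem:stein}
Let $Z$ be a sequence of real centered linear variables, and put
\[
W=\ve\sum_ia_i(\nabla_iZ)^2,\qquad D=\ve\max_i|\nabla_iZ|.
\]
Suppose that $\E Z^2\to v<\infty$, and that $W\to v$ and $D\to0$ in probability. Then $Z\to\mathcal N(0,v)$ in law.
\end{lemma}

\begin{proof}
By \eqref{eq:IBP}, $\E W=\E Z^2\to v$. Since $W\ge0$, Scheff\'e's lemma gives $W\to v$ in $L^1$. We have
\[
|\nabla_ie^{\ii sZ}-\ii se^{\ii sZ}\nabla_iZ|\le|s\nabla_iZ|\min(2,|s|D).
\]
Hence \eqref{eq:IBP} gives $\E[Ze^{\ii sZ}]=\ii sv\,\E e^{\ii sZ}+o(1)$, locally uniformly in $s$. So the derivative of $e^{vs^2/2}\E e^{\ii sZ}$ tends to $0$ locally uniformly, and the function tends to $1$.
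\end{proof}

We will apply this to multiples of $\Xi(k_\eta*g)$. By \eqref{eq:argY}, $\Xi(p_\eta*g)=\frac1\pi\int g(t)\Im Y(t+\ii\eta)\,dt$. Moreover
\[
\nabla_iY(u)=-\frac1{u-y_i}-\frac{Y(u)-1}{u-y_i}.
\]
The first term contributes $(p_\eta*g)(y_i)$, so
\begin{equation}\label{eq:grad}
\big|\nabla_i\Xi(k_\eta*g)-(k_\eta*g)(y_i)\big|\le\sum_{s\in\{\eta,2\eta\}}\int|g(t)|\,\frac{|Y(t+\ii s)-1|}{|t+\ii s-y_i|}\,dt.
\end{equation}

\subsection{Proof of Theorem \ref{thm:BM}}

We begin with a deterministic lemma. It shows that small atoms prevent both concentration of $\sigma_\Omega$ at scale $\sqrt V$ and large outliers among the $x_j$.

\begin{lemma}\label{lem:spread}
Let $\eta>0$ and $\omega=\delta+\eta\sqrt{\delta/(\theta V)}$. Every closed interval $I$ of length $\eta$ satisfies $\nu(I)\le\omega V$, and
\[
L\le1+2\sqrt{\omega NA}+2A/\eta.
\]
\end{lemma}

\begin{proof}
Let $F=P/\bar Q=u-c_\Omega-G_{\sigma_\Omega}$. On $\HH$ we have $G_\psi=\int_0^1(F+s)^{-1}ds$, since both sides have exponential $1+1/F$ and vanish at infinity. Hence $|G_\psi|\,\Im F\le1$. At height $\eta/2$ above the midpoint of $I$, we have $|G_\psi|\ge\psi(I)/\eta$ and $\Im F\ge\sigma_\Omega(I)/\eta$. Therefore
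\[
\psi(I)\,\sigma_\Omega(I)\le\eta^2.
\]
Suppose that $I$ contains exactly $k\ge1$ of the $r_i$. Since $[x_i-1/N,x_i]\subset[r_i,r_{i-1}]$, we get $\psi(I)\ge(k-1)/N$, and so $(k-1)\nu(I)\le\eta^2/\theta$. Also $\nu(I)\le k\delta V$. Thus
\[
(\nu(I)-\delta V)_+^2\le(k-1)\delta V\,\nu(I)\le\delta V\eta^2/\theta,
\]
which is the first claim.

Put $x_*=x_N-1/N$. Then $F(x_1)=0$ and $F(x_*)=-1$. Comparing products factor by factor,
\[
F'(x_1)=\frac{P'(x_1)}{P(x_1+1/N)}\le N,\qquad F'(x_*)=-\frac{P'(x_N)}{P(x_N-1/N)}\le N.
\]
So $\int(z-t)^{-2}\sigma_\Omega(dt)\le N$ for $z\in\{x_1,x_*\}$. The support of $\sigma_\Omega$ lies in $(x_*,x_1)$, and the identity $F(x_1)-F(x_*)=1$ reads
\[
x_1-x_*=1+\sum_{z\in\{x_1,x_*\}}\int\frac{\sigma_\Omega(dt)}{|z-t|}.
\]
In each integral, the region $|z-t|\le\eta$ contributes at most $\sqrt{N\omega A}$, by Cauchy-Schwarz and the first claim. The rest contributes at most $A/\eta$.
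\end{proof}

Assume (a), and choose $\eta=\delta^{-1/4}\sqrt V$, so that $\sqrt V=o(\eta)$ and $\omega\to0$. Let $h_z(t)=\eta\,p_\eta(t-z)$. Covering $\R$ by intervals of length $\eta$, we deduce from Lemma \ref{lem:spread} and $NA\to\infty$ that
\begin{equation}\label{eq:small}
\kappa:=\sup_z\nu(h_z)=o(V),\qquad L^2=o(NA),\qquad \ve^2=o(V).
\end{equation}
Write $g_z=\one_{(-\infty,z]}$. The decay of $k_\eta$ and \eqref{eq:poisson} give
\begin{equation}\label{eq:bump}
|g_z-k_\eta*g_z|\le Ch_z,\qquad \tfrac14h_z\le k_\eta*h_z\le4h_z.
\end{equation}

\subsubsection{Linearization}
Let $\phi=g_z-k_\eta*g_z$ and $\eta_0=\sqrt\kappa\le\eta$. Then $\TV(\phi)\le2$, and both $p_{\eta_0}*|\phi|$ and $|k_{\eta_0}*\phi|$ are at most $Ch_z$. Note that $h_z\le1$. By \eqref{eq:lin2} at height $\eta_0$ and \eqref{eq:isometry},
\[
\E|X(\phi)|\le2\eta_0+C\kappa/\eta_0+C\sqrt\kappa=o(\sqrt V).
\]
By \eqref{eq:lin1}, $\E|X(k_\eta*g_z)-\Xi(k_\eta*g_z)|\le45V/\eta=o(\sqrt V)$. Therefore
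\begin{equation}\label{eq:Hlinear}
\sup_z\E|H(z)-\Xi(k_\eta*g_z)|=o(\sqrt V),\qquad \sup_z|\E H(z)|=o(\sqrt V).
\end{equation}

\subsubsection{Concentration of the cotransition measure}
Let $g$ be any uniformly bounded sequence of real functions. Put $\tilde g=k_\eta*g$ and $Z=\Xi(\tilde g)$. By \eqref{eq:Y}, $\E\int|Y(t+\ii s)-1|^2dt=\pi V/s$. Applying Cauchy-Schwarz in \eqref{eq:grad}, we get
\begin{equation}\label{eq:gradsmall}
\E\max_i|\nabla_iZ-\tilde g(y_i)|^2\le CV/\eta^2\longrightarrow0.
\end{equation}
We claim that
\begin{equation}\label{eq:sigmaLLN}
\sigma_w(\tilde g)=\sigma_\Omega(\tilde g)+o_\PP(A).
\end{equation}

Write $Z=\tau_w(\phi_1)$ and $S=\tau_w(\phi_2)$, where $\phi_2(t)=c_\Omega-t$. Both functions have mean zero under $\tau_\Omega$, and $|\phi_2(x_j)|\le L$. By \eqref{eq:carre},
\[
\sum_ia_i\nabla_iZ=\tau_w(\phi_1\phi_2)-ZS.
\]
The left side is $\sigma_w(\tilde g)+o_\PP(A)$, by \eqref{eq:gradsmall} and $\E\sigma_w(\R)\le A$. On the right, $\E|ZS|\le CV=o(A)$. By \eqref{eq:cov} and \eqref{eq:isometry}, the variable $\tau_w(\phi_1\phi_2)$ has mean $(\gamma+1)\E[ZS]=\sigma_\Omega(\tilde g)$. Its variance is at most
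\[
\frac{L^2\tau_\Omega(\phi_1^2)}{\gamma+1}=L^2\,\E Z^2\le CL^2V=o(A^2).
\]
This proves \eqref{eq:sigmaLLN}. Taking $g=h_z$ and using \eqref{eq:small} and \eqref{eq:bump}, we also find that $\sigma_w(h_z)=o_\PP(A)$ for every deterministic sequence of points $z$.

\subsubsection{Finite-dimensional distributions}
Fix $n$. Let $z_0=-\infty$, $z_n=\infty$, and $z_j=\min\{t:T(t)\ge j/n\}$ for $0<j<n$. Then $|T(z_j)-j/n|\le\delta$. Fix reals $c_1,\dots,c_n$, and put $g=\sum_jc_j\one_{(z_{j-1},z_j]}$ and $v=\frac1n\sum_jc_j^2$. Then $\sigma_\Omega(g^2)/A\to v$.

By \eqref{eq:bump}, any two of the functions $g^2$, $\tilde g^2$ and $k_\eta*(g^2)$ differ by at most $C\sum_{0<j<n}h_{z_j}$. So \eqref{eq:small} and \eqref{eq:sigmaLLN}, applied to $g^2$, give
\[
\nu(\tilde g^2)/V\to v,\qquad \sigma_w(\tilde g^2)/A\to v\quad\text{in probability}.
\]
Now apply Lemma \ref{lem:stein} to $\Xi(\tilde g)/\sqrt V$. Its variance tends to $v$. Since $\ve/V=(1+\ve)/A$, the estimate \eqref{eq:gradsmall} gives $W=\sigma_w(\tilde g^2)/A+o_\PP(1)$. It also gives $D\le(C+o_\PP(1))\ve/\sqrt V=o_\PP(1)$.

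By \eqref{eq:Hlinear} and $H(\infty)=\Xi(1)$, it follows that $X(g)/\sqrt V\to\mathcal N(0,v)$. Since the $c_j$ are arbitrary,
\begin{equation}\label{eq:fdd}
\big(H(z_j)/\sqrt V\big)_{j\le n}\longrightarrow\big(B(j/n)\big)_{j\le n}\quad\text{in law}.
\end{equation}

\subsubsection{Uniform approximation}
The centered increment of $H/\sqrt V$ over $[z_{j-1},z_j]$ converges in law to $B(1/n)$, and it is bounded in $L^2$ by Lemma \ref{lem:max}. The second bound of that lemma and \eqref{eq:Hlinear} now give, for $s>0$,
\[
\limsup_{N\to\infty}\PP\Big(\max_j\sup_{z_{j-1}\le t\le z_j}|H(t)-H(z_{j-1})|>2s\sqrt V\Big)\le\frac{2n}s\,\E\big[|B(\tfrac1n)|\one_{|B(1/n)|\ge s/2}\big].
\]
The right side tends to $0$ as $n\to\infty$.

For fixed $n$, Skorokhod's representation theorem lets us couple $\mu$ with $B$ so that the difference of the two sides of \eqref{eq:fdd} is $o_\PP(1)$. On $[z_{j-1},z_j]$ we have $|T(t)-(j-1)/n|\le1/n+\delta$. Let $n$ tend to infinity sufficiently slowly with $N$. By the last display and the uniform continuity of $B$ on $[0,1]$,
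\[
\sup_t\big|H(t)/\sqrt V-B(T(t))\big|=o_\PP(1).
\]
Together with \eqref{eq:wH}, this proves (b). The assertion about $\|w-\Omega\|_\infty$ follows, because the range of $T$ is $\delta$-dense in $[0,1]$.

\subsubsection{Necessity}
Assume (b). The function $w-\Omega$ is continuous, whereas $2B(T(\cdot))$ has a jump with law $\mathcal N(0,4\delta)$. Hence $\delta\to0$. Taking $t$ large shows that $S/\sqrt V\to\mathcal N(0,1)$. Since $S$ takes values in a translate of $\ve\mathbb Z$, this forces $V/\ve^2=\gamma^2A/(\gamma+1)\to\infty$. So (a) holds. \qed

\subsection{Proof of Theorem \ref{thm:CLT}}

By passing to almost surely convergent subsequences and conditioning on $\lambda$, we may assume that $\lambda$ is deterministic. Put $g=f'$. The variable in the theorem is $-\sqrt\gamma X(g)$.

By \eqref{eq:exact}, $1/G_{\tau_\Omega}\to1/G_{\tau_\mm}$ on $\HH$. The imaginary parts are Poisson integrals of the finite measures $\delta_\infty+(1+t^2)^{-1}\sigma_\Omega$ and $\delta_\infty+(1+t^2)^{-1}\sigma_\mm$ on $\R\cup\{\infty\}$. Compactness and uniqueness of this representation give
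\begin{equation}\label{eq:sigmaweak}
(1+t^2)^{-1}\sigma_\Omega\longrightarrow(1+t^2)^{-1}\sigma_\mm\quad\text{weakly on }\R.
\end{equation}
By Theorem \ref{thm:LLN}, the same holds in probability with $\sigma_w$ in place of $\sigma_\Omega$.

Fix $\eta\in(0,1]$, and put $\tilde g=k_\eta*g$ and $Z=\sqrt\gamma\,\Xi(\tilde g)$. The function $\tilde g$ is continuous, and $|\tilde g|\le C(1+t^2)^{-1}$ uniformly in $\eta$. So $\E Z^2\to\sigma_\mm(\tilde g^2)$. By \eqref{eq:Y} and \eqref{eq:sigmaweak}, $\E|Y(u)-1|^2=O(\ve)$ locally uniformly on $\HH$. Since $g$ has compact support, \eqref{eq:grad} gives
\[
\max_i\,(1+y_i^2)^{1/2}\,|\nabla_i\Xi(\tilde g)-\tilde g(y_i)|=o_\PP(1).
\]
In the notation of Lemma \ref{lem:stein}, it follows that $W=\sigma_w(\tilde g^2)+o_\PP(1)=\sigma_\mm(\tilde g^2)+o_\PP(1)$ and $D=o_\PP(1)$. Thus $Z\to\mathcal N(0,\sigma_\mm(\tilde g^2))$. By \eqref{eq:lin1}, $\E|X(\tilde g)-\Xi(\tilde g)|=O(\ve)$, so $\sqrt\gamma X(\tilde g)$ has the same limit.

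It remains to control $\phi=g-\tilde g$. Its discontinuities form a countable set containing no atom of $\sigma_\mm$, so it is continuous $\sigma_\mm$-almost everywhere. Fix $s>0$ and apply \eqref{eq:lin2} and \eqref{eq:isometry} at height $\eta_0=s/\sqrt\gamma$:
\[
\sqrt\gamma\,\E|X(\phi)|\le2s\TV(g)+\frac{45}s\,\sigma_\Omega(p_{\eta_0}*|\phi|)+\sigma_\Omega\big((k_{\eta_0}*\phi)^2\big)^{1/2}.
\]
The two convolutions are bounded by $C(1+t^2)^{-1}$. Along any sequence of points tending to a continuity point $t$ of $\phi$, they converge to $|\phi(t)|$ and $\phi(t)$. By \eqref{eq:sigmaweak}, the right side therefore tends to
\[
2s\TV(g)+\frac{45}s\,\sigma_\mm(|\phi|)+\sigma_\mm(\phi^2)^{1/2}.
\]
Let $\eta\to0$, using dominated convergence, and then let $s\to0$. This shows that
\[
\lim_{\eta\to0}\limsup_{N\to\infty}\sqrt\gamma\,\E|X(g-\tilde g)|=0.
\]
Since $\sigma_\mm(\tilde g^2)\to\sigma_\mm(g^2)$ as $\eta\to0$, the theorem follows. \qed

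\section{Semiclassical Limit}\label{sec:semi}

\begin{proof}[Proof of Corollary \ref{cor:RMT}]
The eigenvalues of the corner have the Dixon-Anderson density, proportional to
\[
\prod_{i<j}(y_i-y_j)\prod_{i,j}|y_i-x_j|^{\theta-1}
\]
on $\prod_i(x_{i+1},x_i)$, see \cite[Proposition 1.1]{Ne}. Fix $N$, take $\lambda_j=\lfloor K\gamma x_j\rfloor$, and divide all positions by $K$. The ratio $\Gamma(s+\theta)/\Gamma(s+1)$ is comparable to $(s+1)^{\theta-1}$ for $s\ge0$, and is asymptotic to it. By dominated convergence, the law \eqref{eq:weight} converges weakly to the Dixon-Anderson law as $K\to\infty$.

The rescaled polynomial $\bar Q$ converges to $P'/N$, whose roots are simple. So the rescaled $r_i$, cotransition masses, $V$ and $L$ converge to their matrix counterparts, as does $\delta$. All rescaled variables are bounded, so the moment bounds and the exponential moment bound of Section \ref{sec:uniform} pass to the limit. This gives Theorem \ref{thm:uniform}.

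Now take a sequence of spectra with $\delta\to0$. For each $N$ we can choose $K$ so large that the following hold.
\begin{itemize}
\item The signatures satisfy condition (a) of Theorem \ref{thm:BM}. This is possible because their value of $A$ grows like $K^2$.
\item The two normalized processes $(w-\Omega)/\sqrt V$, with the discrete one evaluated at $Kt$, can be coupled at uniform distance $o_\PP(1)$.
\item The two corresponding functions $T$ are at uniform distance at most $2\delta$.
\end{itemize}
Theorem \ref{thm:BM} and the uniform continuity of $B$ then give (b) for the matrices. The necessity of $\delta\to0$ follows from the continuity of $w-\Omega$, as before.
\end{proof}

\appendix
\section{Examples}\label{sec:examples}

Let $\mm$ be the one-sided Plancherel limit measure with parameter $c>0$. Its diagram is a shifted and scaled Vershik-Kerov-Logan-Shepp curve \cite[Appendix A]{GY}, so $\tau_\mm$ is a semicircle law of variance $c$. The quadratic equation for its Cauchy transform gives $\sigma_\mm=c\,\tau_\mm$, which has no atoms. Take any deterministic signatures with uniformly bounded $x_j$ and $m[\lambda]\to\mm$. By \eqref{eq:sigmaweak}, $A\to c$ and $\delta\to0$, so Theorem \ref{thm:BM} gives
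\[
\sqrt{N\theta/c}\;\|w-\Omega\|_\infty\longrightarrow\max_{0\le s\le1}|2B(s)-B(1)|\quad\text{in law}.
\]

For the opposite behavior, take $\theta=1$, $N$ even, and $\lambda=(N^{N/2},0^{N/2})$. Then $\mm$ is Lebesgue measure on $[0,\frac12]\cup[\frac32,2]$, and
\[
e^{G_\mm(u)}-1=\frac{u-1}{(u-\frac12)(u-2)},\qquad \sigma_\mm=\tfrac12\delta_1.
\]
Only the coordinate $y_{N/2}$ is random, and the Brownian approximation fails. Theorem \ref{thm:CLT} still applies, and shows that $\sqrt N(y_{N/2}-r_{N/2})\to\mathcal N(0,\frac12)$.

\end{document}
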